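# Critical points of master functions and the mKdV hierarchies of all affine types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Varchenko and Wright proved that each $m$-dimensional cell of the population of critical points attached to the trivial representation of $\widehat{\mathfrak{sl}}_N$ is invariant under the mKdV flows, and is fixed pointwise by the flows of degree $r>2m$. We prove invariance for every affine Lie algebra, twisted or untwisted, and replace the bound $2m$ by a necessary and sufficient condition. We also prove a converse: the population contains every finite-dimensional invariant family of Miura opers that are holomorphic and vanish at infinity. Finally, we extend the invariance to trigonometric and elliptic master functions.

## 1. Introduction

### 1.1. Known results

The case $A_1^{(1)}$ goes back to Adler and Moser [AM]. Invariance of the $m$-dimensional cells has since been proved type by type.

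| Type | Flows shown to fix the cell pointwise | Source |
|---|---|---|
| $A_{N-1}^{(1)}$ | $r>2m$ (sharper for cyclic sequences) | Varchenko–Wright [VW] |
| $A_2^{(2)}$ | $r>3m+1$ | Varchenko–Woodruff–Wright [VWW] |
| $A_{2n}^{(2)}$ | $r>4m$ | Varchenko–Woodruff [VWo1] |
| $C_n^{(1)}$ | $r>2m$ | Varchenko–Woodruff [VWo2] |

The extension to all affine algebras was proposed in [VWW]; I know of no proof in the literature. Recently Grigorev and Mukhin [GM] asked which other populations correspond to integrable hierarchies. They treated one $\widehat{\mathfrak{sl}}_2$ family with nonzero weights by a change of variable. For KdV and KP, the description of rational solutions and of pole dynamics is classical [AMM, Kr].

Two known ideas underlie this paper. Populations are related to flag varieties [MV1, MV2, F], and mKdV flows come from the action of the principal Heisenberg algebra [SW, KW, HM, EF]. Theorem 1 joins these ideas to settle all affine types. Theorems 2–4 go beyond the four papers in the table even in the types they treat.

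### 1.2. Notation

Let $(a_{ij})_{i,j\in I}$ be an affine Cartan matrix of type $X_n^{(k)}$. Let $\mathfrak g=\mathfrak n_-\oplus\mathfrak h\oplus\mathfrak n_+$ be the derived Kac–Moody algebra, with generators $e_i,f_i,h_i$ and $\alpha_j(h_i)=a_{ij}$. It has centre $\mathbb CK$, invariant form $(\cdot|\cdot)$ and Weyl group $W$. Write $\delta=\sum a_i\alpha_i$ for the minimal positive imaginary root, and put $h=\sum a_i$ and $d=kh$.

Grade $\mathfrak g$ by $\deg e_i=1=-\deg f_i$. Put $\bar{\mathfrak g}=\mathfrak g/\mathbb CK$, $\bar{\mathfrak h}=\mathfrak h/\mathbb CK$ and $\Lambda=\sum e_i$.

We use the principal realization [K, Chs. 8, 14; DS, §5]. There is a simple finite-dimensional Lie algebra $\mathfrak l$ with an automorphism $\sigma$ of order $d$ such that
$$\bar{\mathfrak g}_j=\mathfrak l_jz^j\subset\mathfrak l[z^{\pm1}],\qquad \mathfrak l_j=\ker(\sigma-\varepsilon^j),\qquad \varepsilon=e^{2\pi i/d}.$$
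Moreover $\Lambda=Ez$ with $E$ regular semisimple.

Let $\mathfrak t$ be the centralizer of $E$, and put $\mathfrak s_j=(\mathfrak t\cap\mathfrak l_j)z^j$. Then $\mathfrak s_0=0$ and $\mathfrak s_1=\mathbb C\Lambda$. The sum $\mathfrak s_+=\bigoplus_{r>0}\mathfrak s_r$ is an abelian subalgebra of $\mathfrak n_+$. Call $p\in\mathfrak s_+\subset\mathfrak t[z]$ **regular** if no root of $(\mathfrak l,\mathfrak t)$ vanishes identically on it. Every nonzero $p\in\mathfrak s_r$ with $\gcd(r,d)=1$ is regular (see §4).

A **Miura oper** is an operator $L=\partial_x-\Lambda-V(x)$ with $V(x)\in\bar{\mathfrak h}$. Each $p\in\mathfrak s_+$ defines an **mKdV equation** $\partial_tV=D_pV$, recalled in §2. Our conventions differ from those of [VW] only by signs.

Consider tuples $y=(y_i)_{i\in I}$ of nonzero polynomials in $x$, each taken up to a scalar. A **descendant** of $y$ in direction $j$ is obtained by replacing $y_j$ with a polynomial $\tilde y_j$ satisfying
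$$\operatorname{Wr}(y_j,\tilde y_j):=y_j\tilde y_j'-y_j'\tilde y_j=\prod_{i\ne j}y_i^{-a_{ij}}. \tag{1}$$

For $J=(j_1,\dots,j_m)$, let $\mathcal P_J$ be the set of tuples obtained from $(1,\dots,1)$ by taking descendants successively in the directions $j_1,\dots,j_m$. The sequence $J$ is **degree increasing** if every step raises the degree of the replaced polynomial. The **population** is $\mathcal P=\bigcup_J\mathcal P_J$. Put
$$V_y=\sum_i(\log y_i)'\,h_i \pmod{K}.$$
The roots of the generic tuples of $\mathcal P$ are the critical points of the master functions $\sum_{a<b}(h_{i_a}|h_{i_b})\log(u_a-u_b)$; see [MV1, MV3].

Finally, let $\mathcal V_i$ be the irreducible module with fundamental highest weight $\omega_i$ and highest vector $v_i$. For $\xi\in\mathcal V_i$, let $\langle\xi\rangle$ be the coefficient of $v_i$ in $\xi$. Let $G$ be the Kac–Moody group generated by $U=\exp\prod_{j>0}\mathfrak g_j$ and the groups $\exp(\mathbb Cf_i)$. Its Borel subgroup $B$ is the common stabilizer of the lines $\mathbb Cv_i$.

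### 1.3. Results

**Theorem 1 (all affine types).** For $g\in G$ put $y_i^g(x)=\langle e^{x\Lambda}gv_i\rangle$ and $V^g=V_{y^g}$.

(a) The map $gB\mapsto y^g$ is a bijection $G/B\to\mathcal P$, and $y\mapsto V_y$ is injective on $\mathcal P$.

(b) The sequence $J$ is degree increasing if and only if $w=s_{j_1}\cdots s_{j_m}$ is a reduced expression. In that case $\mathcal P_J$ is the image $\mathcal P_w$ of the Schubert cell $UwB/B\cong\mathbb C^m$.

(c) For every $p\in\mathfrak s_+$, the function $V(t)=V^{\exp(tp)g}$ solves $\partial_tV=D_pV$. Hence every cell is invariant under every mKdV flow. On the cell, $D_p$ is a complete polynomial vector field.

For a reduced expression as above with $m\ge1$, put $\beta_l=s_{j_1}\cdots s_{j_{l-1}}\alpha_{j_l}$. These are the positive roots made negative by $w^{-1}$. Define
$$R(w)=\max_l\operatorname{ht}\beta_l.$$
By §3.2, $R(w)$ is the largest jump in degree that occurs during the generation along $J$.

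**Theorem 2 (exact stationarity).** Let $0\ne p\in\mathfrak s_r$ with $r>0$. Let $\mathfrak i(p)$ be the ideal of $\mathfrak n_+$ generated by the root components of $p$.

(a) The flow $D_p$ fixes $\mathcal P_w$ pointwise if and only if $\mathfrak i(p)$ contains none of the root spaces $\mathfrak g_{\beta_l}$. In particular, it does so if $r>R(w)$.

(b) Suppose that $\gcd(r,d)=1$, or that the type is $A_{N-1}^{(1)}$, $C_n^{(1)}$ or $A_{2n}^{(2)}$. Then $D_p$ fixes $\mathcal P_w$ pointwise if and only if $r>R(w)$.

(c) We have $R(w)\le1+\kappa(m-1)$. Here $\kappa=4$ for $A_{2n}^{(2)}$, $\kappa=3$ for $G_2^{(1)}$ and $D_4^{(3)}$, and $\kappa=2$ otherwise. In the untwisted types $A,D,E$,
$$\max_{\ell(w)=m}R(w)=m+\Big\lfloor\frac{m-1}{h-1}\Big\rfloor.$$

Part (b) gives the exact answer for every cell and every flow in all the types in the table. For $\widehat{\mathfrak{sl}}_N$, the optimal replacement for $2m$ is $m+\lfloor(m-1)/(N-1)\rfloor$. Individual cells can do much better: the longest element of $S_N$ has $2m=N(N-1)$, but $R(w)=N-1$.

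**Theorem 3 (converse).** Let $V$ be an $\bar{\mathfrak h}$-valued function that is holomorphic near $x=\infty$, with $V(\infty)=0$. The following are equivalent.

1. $V=V_y$ for some $y\in\mathcal P$.
2. The functions $D_pV$, $p\in\mathfrak s_+$, span a finite-dimensional space.
3. $D_pV=0$ for at least one regular $p\in\mathfrak s_+$.

Regularity cannot be weakened: for every non-regular $p$ there is such a $V$ that satisfies $D_pV=0$ and does not come from $\mathcal P$.

Theorem 3 does not assume that $V$ is rational. In §5 we use it to classify the rational solutions of the hierarchy that vanish at infinity, and to treat nonzero weights.

For the last theorem, let $\theta(x)$ be $x$, $\sin x$, or a Weierstrass sigma function, and put $\zeta=\theta'/\theta$. Fix $i_1,\dots,i_n\in I$ and $\mu\in\mathfrak h$. In the elliptic case assume $\sum_a h_{i_a}\in\mathbb CK$. On
$$\Omega=\{u\in\mathbb C^n:\theta(u_a-u_b)\neq0\text{ for }a\ne b\}$$
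define
$$\Phi(u)=\sum_{a<b}(h_{i_a}|h_{i_b})\log\theta(u_a-u_b)+\sum_a(\mu|h_{i_a})u_a,$$
$$V_u(x)=\mu+\sum_a\zeta(x-u_a)h_{i_a}\pmod K.$$

**Theorem 4 (rational, trigonometric and elliptic master functions).** There are holomorphic vector fields $\Gamma_p$ on $\Omega$, linear in $p\in\mathfrak s_+$, with two properties:

- $\Gamma_p$ preserves the ideal generated by the functions $\partial\Phi/\partial u_a$;
- $\Gamma_pV_u=D_pV_u$ at every critical point $u$.

Thus the mKdV flows preserve the critical set for as long as the trajectory remains in $\Omega$. Each critical point is stationary for a subspace of $\mathfrak s_+$ of codimension at most $n$.

## 2. Preliminaries

### 2.1. The flows

Let $\mathcal R$ be a commutative differential $\mathbb C$-algebra. Let $\hat N(\mathcal R)$ be the pro-unipotent group with Lie algebra $\prod_{j<0}\mathfrak g_j\otimes\mathcal R$. It acts on $\mathfrak g$, on $\bar{\mathfrak g}$ and on highest weight modules, after these are tensored with $\mathcal R$ and completed in the negative direction. Opers are always considered modulo $K$. Subscripts on a series denote its graded components.

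The following is the dressing lemma of Drinfeld and Sokolov [DS, §6].

**Lemma 2.1.** Let $L=\partial-\Lambda-Q$ with $Q\in\bar{\mathfrak g}_{\le0}\otimes\mathcal R$. There is $T\in\hat N(\mathcal R)$ such that
$$T^{-1}LT=\partial-\Lambda-H,\qquad H\in\prod_{j<0}\mathfrak s_j\otimes\mathcal R.$$
It is unique up to $T\mapsto Te^S$ with $S\in\prod_{j<0}\mathfrak s_j\otimes\mathcal R$.

*Proof.* We have $\mathfrak l=\mathfrak t\oplus\mathfrak t^\perp$, and $\operatorname{ad}E$ is invertible on $\mathfrak t^\perp$. Put $T=\exp\sum_{j\geq 1} Y_{-j}$. The degree $1-j$ part of $T^{-1}LT-\partial$ is $[Y_{-j},\Lambda]$ plus an expression in $Q$ and the earlier $Y$'s. A unique $\mathfrak t^\perp$-valued $Y_{-j}$ makes this part $\mathfrak t$-valued. This proves existence.

Write any other solution as $Te^Ye^S$, with $Y$ being $\mathfrak t^\perp$-valued and $S$ being $\mathfrak t$-valued. If $Y\ne0$, its top term $Y_{-j}$ would make $[Y_{-j},\Lambda]$ a $\mathfrak t$-valued element, which is impossible. ∎

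Thus $M^p=TpT^{-1}$, taken modulo $K$, is independent of $T$ and commutes with $L$. For a Miura oper, the mKdV flow is defined by
$$D_pV=\partial_xM^p_0.$$
We record three consequences of the construction.

* **(D1)** Give $V^{(n)}$ weight $n+1$. For $p\in\mathfrak s_r$, the component $M^p_j$ is a universal differential polynomial in $V$ of weight $r-j$. This follows from the recursion above.
* **(D2)** $[L,M^p_{<0}]=-D_pV$. Indeed, $[L,M^p_{<0}]=-[L,M^p_{\ge0}]$, and the two sides have degrees $\le0$ and $\ge0$ respectively.
* **(D3)** $M^\Lambda_{\ge0}=\Lambda+V$. This is the part of degree $\geq 0$ of $L=T(\partial-\Lambda-H)T^{-1}$.

### 2.2. The flag variety

Put $\dot s_j=e^{-e_j}e^{f_j}e^{-e_j}$ and $n_j(c)=e^{ce_j}\dot s_j$. Then
$$n_j(c)v_j=f_jv_j+cv_j,\qquad n_j(c)v_i=v_i\quad(i\ne j). \tag{2}$$
Put $g_J(c)=n_{j_1}(c_1)\cdots n_{j_m}(c_m)$. We use the following standard results.

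* **(G1) Bruhat decomposition** [Ku, Chs. V–VII]. We have $G/B=\bigsqcup_w UwB/B$. If $J$ is a reduced word for $w$, then $c\mapsto g_J(c)B$ is a bijection $\mathbb C^m\to UwB/B$.
* **(G2) Birkhoff decomposition** [PK; Ku, Chs. V–VI]. We have $G=\bigsqcup_w U_-wB$, where $U_-$ is generated by the negative real root subgroups. In particular, if all $\langle gv_i\rangle\neq0$, then $g\in U_-B$.
* **(G3) The Peterson–Kac theorem** [PK; see also KW]. Let $\mathcal V$ be an irreducible integrable module with highest vector $v$, and let $0\ne\xi\in\mathcal V$. If $\xi\otimes\xi$ lies in the submodule generated by $v\otimes v$, then $\xi\in\mathbb C^\times Gv$.

A weight vector has **depth** $\operatorname{ht}\alpha$ if its weight is the highest weight minus $\alpha$. We also need the following fact:
$$Y\in\mathfrak n_-\ \text{ and }\ Yv_i=0\text{ for all }i\quad\Longrightarrow\quad Y=0. \tag{3}$$
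To see it, take $0\ne Y\in\mathfrak g_{-\alpha}$ and choose $X\in\mathfrak g_\alpha$ with $(X|Y)=1$. Then $XYv_i=(\omega_i|\alpha)v_i$, which is nonzero for some $i$.

**Lemma 2.2.** If all $\langle gv_i\rangle\ne0$, there is a unique $T(g)\in\hat N(\mathbb C)$ with
$$gv_i=\langle gv_i\rangle\,T(g)^{-1}v_i\qquad(i\in I).$$
Each component of $\log T(g)$ is a universal polynomial, without constant term, in the positive-depth components of the vectors $gv_i/\langle gv_i\rangle$.

*Proof.* Existence follows from (G2). If $T=\exp\sum Y_{-j}$, the depth $j$ part of $T^{-1}v_i$ is $-Y_{-j}v_i$ plus a polynomial in the earlier $Y$'s. By (3), we can solve for $Y_{-j}$ recursively. ∎

## 3. Proof of Theorem 1

### 3.1. Generation is right multiplication

The vectors
$$v_j\wedge f_jv_j\in\textstyle\bigwedge^2\mathcal V_j\qquad\text{and}\qquad\bigotimes_{i\ne j}v_i^{\otimes(-a_{ij})}$$
are killed by $\mathfrak n_+$ and have the same $\mathfrak h$-weight. Integrable highest weight modules are irreducible [K, Ch. 10], so these vectors generate isomorphic modules. Apply $g\in G$ to both and compare the coefficients of the highest vectors:
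$$\langle gv_j\rangle\langle\Lambda gf_jv_j\rangle-\langle\Lambda gv_j\rangle\langle gf_jv_j\rangle=\prod_{i\ne j}\langle gv_i\rangle^{-a_{ij}}.$$
This is the generalized minor identity of Fomin and Zelevinsky [FZ].

Replace $g$ by $e^{x\Lambda}g$. We find that $\tilde y_j=\langle e^{x\Lambda}gf_jv_j\rangle$ solves (1) for $y=y^g$. If all $y^g_i\ne0$, the solutions of (1) are the polynomials $\tilde y_j+cy^g_j$, and all of them are nonzero. By (2), the descendants of $y^g$ in direction $j$ are therefore exactly the tuples $y^{gn_j(c)}$.

Since $y^1=(1,\dots,1)$, induction gives $\mathcal P_J=\{y^{g_J(c)}:c\in\mathbb C^m\}$ for every $J$. By (G1), the map $G/B\to\mathcal P$ is well defined and surjective, and $\mathcal P_J=\mathcal P_w$ when $J$ is a reduced word for $w$.

### 3.2. Degrees

Put $k_i(w)=\operatorname{ht}(\omega_i-w\omega_i)$. We prove by induction on $\ell(w)$ that $\deg y_i=k_i(w)$ on $\mathcal P_w$.

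The weight $\sum_ia_{ij}\omega_i-\alpha_j$ vanishes on all $h_i$, so it is $W$-invariant. Applying $1-w$ and taking heights gives
$$-\sum_{i\ne j}a_{ij}k_i(w)=2k_j(w)-1+\operatorname{ht}(w\alpha_j).$$
If the claim holds for $w$, the left side is the degree of the Wronskian in (1).

If $w\alpha_j>0$, this degree is at least $2k_j(w)$. That forces $\deg\tilde y_j>\deg y_j$, and then
$$\deg\tilde y_j=k_j(w)+\operatorname{ht}(w\alpha_j)=k_j(ws_j).$$
If $w\alpha_j<0$, the Wronskian has degree less than $2k_j(w)$, so $\deg\tilde y_j\le\deg y_j$.

Since $w\alpha_j>0$ exactly when $\ell(ws_j)>\ell(w)$, this proves the claim and part (b). It also shows that the jump in degree at step $l$ is $\operatorname{ht}\beta_l$.

For $u\in U$, the deepest component of $u\dot wv_i$ is $\dot wv_i$, which has depth $k_i(w)$. Two facts follow.

* The leading coefficient of $y_i^{u\dot w}$ does not depend on $u$.
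* Every positive-depth component of $e^{x\Lambda}u\dot wv_i$ has degree less than $k_i(w)$ in $x$.

By the second fact and Lemma 2.2,
$$T(e^{x\Lambda}g)\to1\quad\text{componentwise as }x\to\infty. \tag{4}$$

### 3.3. The flows

Put $\tau_i(x,t)=\langle e^{x\Lambda+tp}gv_i\rangle$. This is a polynomial, and by §3.1 it is nonzero for every fixed $t$. By Lemma 2.2, $T=T(e^{x\Lambda+tp}g)$ has coefficients in $\mathbb C[x,t][\prod_i\tau_i^{-1}]$, and
$$e^{x\Lambda+tp}gv_i=\tau_iT^{-1}v_i.$$
Differentiate in $t$ and apply $\tau_i^{-1}T$:
$$(TpT^{-1})v_i=(\partial_t\log\tau_i)v_i-(\partial_tT\,T^{-1})v_i.$$
Comparing depths and using (3), we obtain
$$(TpT^{-1})_0=\sum_i(\partial_t\log\tau_i)h_i,\qquad (TpT^{-1})_{<0}=-\partial_tT\,T^{-1}. \tag{5}$$

The same identities hold with $(p,t)$ replaced by $(\Lambda,x)$. They give
$$T(\partial_x-\Lambda)T^{-1}=\partial_x-\Lambda-\sum_i(\partial_x\log\tau_i)h_i=\partial_x-\Lambda-V(t). \tag{6}$$
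So $T$ is a dressing operator for this Miura oper, with $H=0$. By (5),
$$D_pV(t)=\partial_x\sum_i(\partial_t\log\tau_i)h_i=\partial_tV(t).$$
Since $e^{tp}\in U$, this solution stays in the same cell for all $t$.

### 3.4. Injectivity

Suppose $V^g=V^{\tilde g}$. Put $T=T(e^{x\Lambda}g)$ and $\tilde T=T(e^{x\Lambda}\tilde g)$. By (6) and Lemma 2.1, $\tilde T=Te^S$ with $S$ being $\mathfrak t$-valued. Both dressings have $H=0$, so $\partial_xS=0$. By (4), $S=0$. Hence $gv_i$ and $\tilde gv_i$ are proportional for all $i$, and $gB=\tilde gB$. This proves (a).

### 3.5. Polynomiality

Let $J$ be reduced, and put $g_l=n_{j_1}(c_1)\cdots n_{j_l}(c_l)$. The coordinate $\hat c_l$ used in [VW] is a coefficient of the monic polynomial created at step $l$, namely the coefficient in the degree of the replaced polynomial.

Leading coefficients are constant by §3.2. So (2) shows that $\hat c_l$ is a nonzero multiple of $c_l$ plus a polynomial in $c_1,\dots,c_{l-1}$. Thus $c\mapsto\hat c$ is a polynomial automorphism of $\mathbb C^m$.

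The point $e^{tp}g_mB$ is reached through the chain of descendants $e^{tp}g_lB$, $l=0,\dots,m$. Its coordinate $\hat c_l$ is therefore a constant multiple of a coefficient of $\langle e^{x\Lambda+tp}g_lv_{j_l}\rangle$. This is polynomial in $(t,c)$, which completes the proof of (c). ∎

## 4. Proof of Theorem 2

**(a)** By Theorem 1, $D_p$ fixes $\mathcal P_w$ pointwise exactly when all $e^{tp}$ preserve all the lines $\mathbb Cu\dot wv_i$, $u\in U$. Since $p$ is locally nilpotent on $\mathcal V_i$, this means that $p$ kills the span of $U\dot wv_i$ for every $i$.

That span is the $\mathfrak n_+$-module generated by the weight vector $\dot wv_i$. Its annihilator in $\mathfrak n_+$ is an ideal graded by the root lattice. So the condition is that $\mathfrak i(p)$ kills these modules. As $\mathfrak i(p)$ is an ideal, this is equivalent to its killing the generators $\dot wv_i$.

By (3), a nonzero element of $\mathfrak g_\alpha$ kills all $\dot wv_i$ exactly when $w^{-1}\alpha>0$. The positive roots that fail this test are the $\beta_l$, and their root spaces are one-dimensional. This proves (a).

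**(b)** It suffices to show $\mathfrak g_r\subset\mathfrak i(p)$. Indeed, $\mathfrak n_+$ is generated in degree one, so this gives $\mathfrak i(p)=\mathfrak g_{\ge r}$.

Suppose first that $\gcd(r,d)=1$. The automorphism $\sigma$ preserves $\mathfrak t$ and permutes the coroots, so $\sigma|_{\mathfrak t}$ is defined over $\mathbb Q$. Its $\varepsilon$-eigenspace is the line $\mathbb CE$, on which no root vanishes. Apply the Galois automorphism $\varepsilon\mapsto\varepsilon^r$. We find that $\mathfrak t\cap\mathfrak l_r$ is also a line on which no root vanishes.

Thus $p=Pz^r$ with $P$ regular, and $\operatorname{ad}P$ is invertible on $\mathfrak t^\perp$. It follows that $\mathfrak l_r=\mathbb CP+[P,\mathfrak l_0]$. Hence $\mathfrak g_r=\mathbb Cp+[p,\mathfrak h]\subset\mathfrak i(p)$.

In type $A_{N-1}^{(1)}$, use $\bar{\mathfrak g}=\mathfrak{sl}_N[\lambda^{\pm1}]$, where $\Lambda$ is the cyclic matrix. Then $p$ is a nonzero multiple of the matrix power $\Lambda^r$, and $N\nmid r$. The matrix $\Lambda^r$ is the sum of all $N$ monomial matrix units of degree $r$. So $p$ has a nonzero component in every root space of height $r$, as required.

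In types $C_n^{(1)}$ and $A_{2n}^{(2)}$, use the standard folding embedding into type $A_{N-1}^{(1)}$, where $N=h$ equals $2n$ or $2n+1$ respectively. It sends $e_i$ to the sum of the generators in one orbit of a reflection of the cyclic Dynkin diagram. Give those generators degree $\alpha_i$. The embedding then respects the grading by the root lattice of $\mathfrak g$, and it preserves $\Lambda$.

Again $p$ maps to a nonzero multiple of $\Lambda^r$, with $h\nmid r$. Every root of $\mathfrak g$ of height $r$ is the degree of some matrix unit, so it occurs in $p$. These roots are real because $h\nmid r$, so their root spaces are one-dimensional. Hence $\mathfrak g_r\subset\mathfrak i(p)$.

**(c)** The root $\beta_l$ is obtained from a simple root by $l-1$ simple reflections, through positive roots. A reflection $s_i$ changes the height of a real root $\beta$ by $-\beta(h_i)$. This number is a Cartan integer of the finite, possibly non-reduced, root system obtained modulo $\delta$. Its absolute value is therefore at most $\kappa$, which gives the first bound.

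In the untwisted types $A,D,E$, the heights of positive real roots are exactly the positive integers not divisible by $h$. Let $\nu(\beta)$ be the position of $\operatorname{ht}\beta$ in this list. A simple reflection raises the height by at most one, except for the step $n\delta-\alpha_i\mapsto n\delta+\alpha_i$. That step goes from height $nh-1$ to height $nh+1$. In all cases $\nu$ rises by at most one, so $\nu(\beta_l)\le l$.

Conversely, take a real root $\beta>0$ with $\nu(\beta)=m$. Every non-simple positive real root can be lowered by a simple reflection to a positive root. So $\beta$ is made negative by an element of length at most $m$. By the bound just proved, that length is exactly $m$.

Finally, the $m$-th positive integer not divisible by $h$ is $m+\lfloor(m-1)/(h-1)\rfloor$. ∎

*Remark.* Some hypothesis is needed in (b). In type $D_4^{(1)}$ with central node $2$, the element $w=s_1s_2s_3$ has $R(w)=3$. Since $\dim\mathfrak s_3=2$, some nonzero $p\in\mathfrak s_3$ has no component along $\beta_3=\alpha_1+\alpha_2+\alpha_3$. By (a), this flow fixes $\mathcal P_w$ pointwise.

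## 5. The converse

Let $V$ be as in Theorem 3. A differential polynomial in $V$ of weight $j$ is $O(x^{-j})$ at infinity.

**Lemma 5.1.** Suppose a series $Z=\sum_{j\le j_0}Z_j$, with $Z_j(x)\in\bar{\mathfrak g}_j$, commutes with $L$, and that all $Z_j$ vanish at infinity. Then $Z=0$.

*Proof.* Suppose $Z_j$ is the top nonzero term. Then $[\Lambda,Z_j]=0$, so $Z_j$ is $\mathfrak t$-valued. The next equation is
$$Z_j'=[\Lambda,Z_{j-1}]+[V,Z_j].$$
Its right side is $\mathfrak t^\perp$-valued, because $[\mathfrak t,\mathfrak l]\subset\mathfrak t^\perp$. Hence $Z_j'=0$, and so $Z_j=0$, a contradiction. ∎

The next lemma passes from polynomial loops to points of $G/B$.

**Lemma 5.2.** Suppose $\gamma\in\hat N(\mathbb C)$ acts on $\mathfrak l((z^{-1}))$ by a matrix that is polynomial in $z^{-1}$. Then $\gamma=T(g)$ for some $g\in G$.

*Proof.* Let $\mathcal V\subset\bigotimes_i\mathcal V_i$ be the irreducible module generated by $v=\bigotimes_iv_i$. Put $\xi=\gamma^{-1}v$, an element of the completion of $\mathcal V$. We first show that $\xi$ is a finite sum.

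Let $D$ be the degree of the polynomial matrix. Then $\gamma\mathfrak g_{>D}\gamma^{-1}\subset\mathfrak n_+\oplus\mathbb CK$. So $\mathfrak g_{>D}$ acts on $\xi$ by scalars, and $[\mathfrak g_{>D},\mathfrak g_{>D}]$ kills $\xi$. Since $[\mathfrak l,\mathfrak l]=\mathfrak l$, this commutator contains $\mathfrak g_{\ge n}$ for $n=2D+d+1$. Therefore $\mathfrak g_{\ge n}$ kills every homogeneous component of $\xi$. Equivalently, every component is orthogonal to $\mathfrak g_{\le-n}\mathcal V$ under the nondegenerate contravariant form.

It now suffices to show that $C=\mathcal V/\mathfrak g_{\le-n}\mathcal V$ is finite-dimensional. It is a cyclic module over the finite-dimensional Lie algebra $\mathfrak a=\mathfrak n_-/\mathfrak g_{\le-n}$. Consider the span of the elements of $\mathfrak a$ that act locally nilpotently on $C$. This span contains the $f_i$. It is stable under all $\exp(t\operatorname{ad}f_i)$, hence under all $\operatorname{ad}f_i$, and so it equals $\mathfrak a$. Choose a basis of $\mathfrak a$ consisting of locally nilpotent elements. The Poincaré–Birkhoff–Witt theorem then gives $\dim C<\infty$.

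Thus $\xi\in\mathcal V$. The vector $\xi\otimes\xi=\gamma^{-1}(v\otimes v)$ has finitely many homogeneous components, each lying in the submodule generated by $v\otimes v$. By (G3), $\xi$ is proportional to $gv$ for some $g\in G$. Comparing tensor factors shows that $\gamma^{-1}v_i$ is proportional to $gv_i$ for each $i$. Hence $\gamma=T(g)$. ∎

### 5.1. Proof of Theorem 3

The implication (1)⇒(2) follows from Theorem 2(a); for $y=(1,\dots,1)$ all flows vanish.

For (2)⇒(3), note that the map $p\mapsto D_pV$ has a nonzero kernel on the infinite-dimensional space $\mathbb C[z^d]\Lambda$. Every nonzero element of that space is regular.

We now prove (3)⇒(1).

**Step 1: $M^p$ is polynomial in $z$.** By (D2), $M^p_{<0}$ commutes with $L$. By (D1), its components vanish at infinity. Lemma 5.1 gives $M^p_{<0}=0$.

**Step 2: $M^\Lambda$ has finitely many terms.** Let $\nabla_k:\mathfrak l\to\mathfrak l$ be the gradients of the basic invariant polynomials of $\mathfrak l$. They are equivariant polynomial maps, and their values at a regular element of $\mathfrak t$ form a basis of $\mathfrak t$. Since $p$ is regular, there are polynomials $b\ne0$ and $b_k$ such that
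$$b(z)E=\sum_kb_k(z)\nabla_k(p).$$
Write $z^{-1}M^\Lambda=\sum_{j\ge0}E_j(x)z^{-j}$, where $E_0=E$. Conjugating by a dressing operator gives
$$b(z)\sum_{j\ge0}E_j(x)z^{-j}=\sum_kb_k(z)\nabla_k(M^p).$$

By Step 1, the right side is polynomial in $z$. So the functions $E_j(x)$ satisfy a linear recurrence with constant coefficients, and they span a finite-dimensional space. The nonzero elements of that space have bounded order of vanishing at infinity. But $E_j=O(x^{-j})$ by (D1). Hence $E_j=0$ for large $j$.

**Step 3: a polynomial loop.** This step is a genus-zero form of the spectral curve method; compare [SW, BF].

Fix a finite point $x_0$ in the domain of $V$. Put $s=z^{-1}$ and $E(s)=\sum_jE_j(x_0)s^j$. Let $\mathbf L$ be the adjoint group of $\mathfrak l$, and let $\mathbf T$ be the maximal torus with Lie algebra $\mathfrak t$. The orbit $\mathbf L\cdot E\cong\mathbf L/\mathbf T$ is closed in $\mathfrak l$.

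The polynomial $E(s)$ is conjugate to $E$ over $\mathbb C[[s]]$, so it satisfies the equations of this orbit. It therefore defines a morphism $\mathbb A^1\to\mathbf L/\mathbf T$. Every principal $\mathbf T$-bundle on $\mathbb A^1$ is trivial, and every morphism $\mathbb A^1\to\mathbf T$ is constant. Hence there is a unique morphism $\gamma:\mathbb A^1\to\mathbf L$ with
$$\gamma(0)=1,\qquad\gamma(s)\cdot E=E(s).$$

We have $\sigma E(\varepsilon s)=\varepsilon E(s)$, so $\sigma\gamma(\varepsilon s)\sigma^{-1}$ has the same two properties. By uniqueness it equals $\gamma(s)$. Thus the coefficient of $s^j$ in the formal series $\log\gamma$ lies in $\mathfrak l_{-j}$. This means that $\gamma\in\hat N(\mathbb C)$, and $\gamma\Lambda\gamma^{-1}=M^\Lambda(x_0)$ modulo $K$.

**Step 4: identification of $V$.** By Lemma 5.2, we can write $\gamma=T(e^{x_0\Lambda}g)$ for some $g\in G$. Then $V^g$ is holomorphic at $x_0$. By (6), the series $M^\Lambda$ for $V$ and for $V^g$ agree at $x_0$.

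By (D3), both series satisfy
$$\partial_xM=[M_{\ge0},M].$$
Each component of the right side is a polynomial in finitely many components of $M$. So $M(x_0)$ determines all derivatives of all components at $x_0$. Since $V=M_0$, the functions $V$ and $V^g$ have the same Taylor series at $x_0$. This proves (1).

**Necessity of regularity.** Suppose a root vanishes identically on $p$. Then the common centralizer in $\mathfrak t^\perp$ of the coefficients of $p$ is nonzero. It is $\sigma$-stable, and $\operatorname{ad}E$ acts on it invertibly, raising degrees by one. It therefore contains a nonzero $H\in\mathfrak l_0=\bar{\mathfrak h}$.

Take $V=H/x^2$. Then $p$ commutes with $L$. Lemma 5.1, applied to $M^p-p$, gives $M^p=p$, so $D_pV=0$. But $V$ has a double pole, so it is not of the form $V_y$. ∎

### 5.2. Rational solutions

**Corollary 5.3.** Let $(p_a)$ be a homogeneous basis of $\mathfrak s_+$, with times $t=(t_a)$. Let $V=P/Q$, where $Q\in\mathbb C[[t]][x]$ is monic in $x$ and $P\in\bar{\mathfrak h}\otimes\mathbb C[[t]][x]$ has smaller degree. If $\partial_{t_a}V=D_{p_a}V$ for all $a$, then
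$$V=\sum_i\partial_x\log\big\langle e^{x\Lambda+\sum_at_ap_a}gv_i\big\rangle\,h_i\pmod K$$
for a unique $gB\in G/B$.

*Proof.* At $t=0$, all the functions $\partial_{t_a}V$ have denominator $Q^2$ and numerators of degree less than $2\deg Q$. They span a finite-dimensional space. By Theorems 3 and 1(a), $V|_{t=0}=V^g$ for a unique $gB$. A formal solution is determined by its initial value, so Theorem 1(c) gives the formula. ∎

### 5.3. Nonzero weights

Master functions with nonzero dominant weights are encoded by monic polynomials $q_i(x)$, $i\in I$. The right side of (1) is then multiplied by $q_j$. Up to gauge equivalence, the associated oper [MV2] is
$$\partial_x-\sum_iq_ie_i-\sum_i(\log y_i)'h_i.$$
Put $\phi=(\prod_iq_i^{a_i})^{1/h}$ and $X=\int\phi\,dx$. Conjugate by the torus element on which $\alpha_j$ takes the value $\phi/q_j$. The oper becomes $\phi\,(\partial_X-\Lambda-V)$, where
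$$\alpha_j(V)=\partial_X\log\Big(\phi\,q_j^{-1}\prod_iy_i^{a_{ij}}\Big). \tag{7}$$

If all $q_i$ coincide and $y=\eta(X)$ with $\eta\in\mathcal P$, then $V=V_\eta(X)$, and Theorem 1 applies in the variable $X$. For $\widehat{\mathfrak{sl}}_2$ this is the case found in [GM]. For the mKdV flows in the variable $X$, no other opers occur.

**Corollary 5.4.** Let the $y_i$ be nonzero polynomials prime to $\prod_jq_j$. Suppose that the functions $D_pV$, computed in the variable $X$, span a finite-dimensional space. Then all $q_i$ coincide, and $V=V_\eta(X)$ for some $\eta\in\mathcal P$.

*Proof.* The function $V$ is a convergent series in $x^{-1/h}$ at infinity. Any differential polynomial of weight $j$ in $V$, with respect to $\partial_X$, is $O(x^{-j})$. Orders of vanishing are bounded on the nonzero elements of any finite-dimensional space of such series. These are the only properties at infinity used in the proof of (2)⇒(3)⇒(1). Hence $V=V_\eta(X)$ for some $\eta\in\mathcal P$.

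By (7), $\phi\,q_j^{-1}\prod_iy_i^{a_{ij}}$ is then a rational function of $X$. Continue this identity analytically to a zero $x_1$ of $\prod_i q_i$. Let $m_j$ be the order of $q_j$ at $x_1$, and put $\bar m=\sum_j a_jm_j/h$. Then $\phi$ has order $\bar m$ there, and $X-X(x_1)$ has order $1+\bar m$.

Consequently $\bar m-m_j\in(1+\bar m)\mathbb Z$. Since $\bar m-m_j<1+\bar m$, we get $m_j\ge\bar m$ for every $j$. But $\bar m$ is a weighted mean of the $m_j$ with positive weights, so all $m_j$ are equal. ∎

## 6. Proof of Theorem 4

The derivative $\partial\Phi/\partial u_a$ is a nonzero constant multiple of
$$B_a(u)=\alpha_{i_a}\Big(\mu+\sum_{b\ne a}\zeta(u_a-u_b)h_{i_b}\Big).$$
Let $\mathcal J\subset\mathcal O(\Omega)$ be the ideal generated by the $B_a$, and put $\mathcal R=\mathcal O(\Omega)/\mathcal J$. Let $M=M^p$ be the series attached to $V=V_u$. Define
$$\Gamma_p=\sum_a\Gamma^a\frac{\partial}{\partial u_a},\qquad \Gamma^a=-\tfrac12\,\alpha_{i_a}\big(\operatorname{Res}_{x=u_a}M_0\big).$$
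By (D1), this vector field is holomorphic on $\Omega$. It is linear in $p$.

**Step 1: the local form of $M_0$.** Fix $a$, and put $i=i_a$ and $s=x-u_a$. Write $V=h_i/s+\tilde V$. Since $\zeta(s)=1/s+O(s)$, the function $\tilde V$ is regular at $s=0$, and $\alpha_i(\tilde V)|_{s=0}=B_a$.

Work in $\mathcal R((s))$. The usual $\mathfrak{sl}_2$ gauge transformation [MV2, F] gives
$$\tilde L:=e^{f_i/s}Le^{-f_i/s}=\partial-\Lambda-\tilde V-\frac{\alpha_i(\tilde V)}{s}f_i.$$
As $B_a=0$ in $\mathcal R$, this operator has coefficients in $\mathcal R[[s]]$. By Lemma 2.1, so does its series $\tilde M=\tilde M^p$, and $M=e^{-f_i/s}\tilde Me^{f_i/s}$.

Let $\psi(s)e_i$ be the $\alpha_i$-component of $\tilde M$, and put $\chi(s)=\tilde M_0$. Then
$$M_0=\chi+\frac{\psi}{s}h_i. \tag{8}$$
In particular, modulo $\mathcal J$ we have $\Gamma^a=-\psi(0)$, and the polar part of $M_0$ is $-\Gamma^ah_i/s$.

The $\alpha_i$-component of $[\tilde L,\tilde M]=0$ reads
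$$\psi'+\alpha_i(\chi)-\alpha_i(\tilde V)\psi=0.$$
Differentiate, put $s=0$, and use $\alpha_i(\tilde V(0))=0$:
$$\psi''(0)+\alpha_i(\chi'(0))-\psi(0)\,\alpha_i(\tilde V'(0))=0\quad\text{in }\mathcal R. \tag{9}$$

**Step 2: the global form of $M_0$.** In the rational case, $M_0$ is rational in $x$ and bounded at infinity. In the trigonometric case, it is $\pi$-periodic and bounded as $\operatorname{Im}x\to\pm\infty$. In the elliptic case, it is elliptic, because $\sum_ah_{i_a}=0$ in $\bar{\mathfrak h}$.

In each case Liouville's theorem gives a finite expansion
$$M_0=c(u)+\sum_{b}\sum_{k\ge0}c_{b,k}(u)\,\zeta^{(k)}(x-u_b),$$
where the $c_{b,k}$ are determined by the polar parts. By Step 1, modulo $\mathcal J$ we have $c_{b,0}\equiv-\Gamma^bh_{i_b}$ and $c_{b,k}\equiv0$ for $k\ge1$. Therefore
$$D_pV=\partial_xM_0\equiv-\sum_b\Gamma^b\,\zeta'(x-u_b)h_{i_b}=\Gamma_pV\pmod{\mathcal J}. \tag{10}$$
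The congruence holds coefficientwise in this finite expansion. In particular, it is an equality at every critical point.

**Step 3: tangency.** Recall that $B_a=\alpha_i(\tilde V(x,u))|_{x=u_a}$. By the chain rule,
$$\Gamma_pB_a=\alpha_i\big(\Gamma_p\tilde V+\Gamma^a\,\partial_x\tilde V\big)\big|_{x=u_a}.$$
Since $\Gamma_p\tilde V=\Gamma_pV-\Gamma^ah_i/s^2$, the value of $\Gamma_p\tilde V$ at $s=0$ is the constant term of the Laurent series of $\Gamma_pV$. By (8) and (10), that term is $\chi'(0)+\tfrac12\psi''(0)h_i$ modulo $\mathcal J$. Hence, by (9),
$$\Gamma_pB_a\equiv\alpha_i(\chi'(0))+\psi''(0)-\psi(0)\,\alpha_i(\tilde V'(0))\equiv0\pmod{\mathcal J}.$$

Thus $\Gamma_p\mathcal J\subset\mathcal J$. Along a trajectory of $\Gamma_p$, the $B_a$ satisfy a homogeneous linear system of differential equations. So a trajectory that starts at a critical point consists of critical points, and by (10) it solves the mKdV equation.

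Finally, at a critical point $u$, the linear map $p\mapsto\Gamma_p(u)\in\mathbb C^n$ has a kernel of codimension at most $n$. By (10), $D_pV_u=0$ on that kernel. ∎
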